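\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Ok}{\mathcal{O}_{\kk}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\hlf}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
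\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\odd}{odd}
\newcommand{\Ug}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Heis}{\mathrm{Heis}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\title{Divisor Class Groups at the Cusps of Unitary Modular Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a non-compact quotient of the complex ball of dimension $n+1\geq 2$ by a congruence subgroup, we ask which divisor classes at a cusp come from algebraic divisors. We prove a theorem of Manin--Drinfeld type: up to torsion and algebraic equivalence, every line bundle on the toroidal compactification is symmetric on the boundary. As an application, we determine the class groups of the algebraic local rings at the cusps, up to finite index, for self-dual lattices, odd field discriminant $D$ and principal level $N\geq 5$. They are finitely generated of rank $n^2-1$ if $D\nmid N$, and have finite index in the class groups of the completions if $D\mid N$. For surfaces, the Baily--Borel compactification is $\Q$-factorial exactly in the first case.
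\end{abstract}

\setcounter{section}{-1}
\section{Introduction and statement of results}

A normal point of a complex algebraic variety has two \emph{local class groups}, that of the algebraic local ring $R$ and that of its completion $\widehat R$. The second depends only on the singularity. The first is the subgroup of classes represented by divisors on the whole variety, and it is this subgroup which decides whether the variety is $\Q$-factorial. At the boundary of a modular variety, divisor classes have been studied from the analytic side by Bruinier and Freitag \cite{BrFr} for orthogonal groups, and by Hofmann \cite{Hof} for unitary groups. In both papers, local Borcherds products are used to locate the classes of Heegner divisors.

Our purpose is to determine the algebraic class group at the cusps of a ball quotient. This requires control of all divisors, and it is known that Heegner divisors do not in general span the N\'eron--Severi group, see \cite{GRS} and, for compact quotients, \cite{BMM}.

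Let $\kk\subset\C$ be an imaginary quadratic field of discriminant $D$, and let $L$ be a lattice in a hermitian space $V$ over $\kk$ of signature $(n+1,1)$, with $n\geq1$. Let $\Gamma\subset \Ug(L)$ be a neat congruence subgroup, for instance the principal congruence subgroup $\Gamma(N)$ of level $N\geq3$. The quotient $X$ of the $(n+1)$-ball by $\Gamma$ has a Baily--Borel compactification $X^*$, which adds finitely many cusps. These are resolved by the toroidal compactification $\Xb$. Over a cusp $I$ lies an abelian variety $A_I$ of dimension $n$, with normal bundle $\cN_I$ and with an origin which is canonical up to torsion points.

Denote by $R_I$ the algebraic local ring of $X^*$ at $I$. Restriction to $A_I$ gives
\[
\Cl(R_I)\;\subset\;\Cl(\widehat R_I)\simeq \Pic(A_I)/\langle \cN_I\rangle .
\]
The group on the right contains $\Pic^0(A_I)$, so the complete local ring is never $\Q$-factorial. Inside $\Pic^0(A_I)$ lies the abelian subvariety
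\[
B_I=\operatorname{im}\bigl(\Pic^0(\Xb)\to\Pic^0(A_I)\bigr),
\]
which belongs to $\Cl(R_I)$. The difficulty is that a divisor on $\Xb$ might produce a further point of infinite order in $\Pic^0(A_I)/B_I$. No Chern class can detect such a point. Our main result, Theorem~\ref{thm:main}, says that there is none.

\begin{theorem}\label{thm:introMD}
For every line bundle $\cL$ on $\Xb$ there are an integer $m\geq1$ and a bundle $\cM\in\Pic^0(\Xb)$ such that $\cL^{m}\otimes\cM$ is symmetric on every $A_I$. In particular, if $\cL$ is numerically trivial on the boundary, then $m$ and $\cM$ can be chosen so that $\cL^m\otimes\cM$ is trivial there.
\end{theorem}

For principal congruence subgroups we can also compute $B_I$ and the group of Chern classes. This leads to the following description.

\begin{theorem}\label{thm:introCl}
Assume that $D$ is odd and $L$ is self-dual. Let $\Gamma=\Gamma(N)$ with $N\geq5$, and let $I$ be any cusp.
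\begin{enumerate}
\item If $D\nmid N$, then $\Cl(R_I)$ is finitely generated of rank $n^2-1$, and the Heegner divisors generate a subgroup of finite index.
\item If $D\mid N$, then $\Cl(R_I)$ has finite index in $\Cl(\widehat R_I)$. In particular, it is uncountable.
\end{enumerate}
\end{theorem}

For $n=1$ the cusps are simple elliptic singularities, and we obtain a criterion for $\Q$-factoriality.

\begin{theorem}\label{thm:introQ}
Let $n=1$. For a neat congruence subgroup $\Gamma$, the surface $X^*$ is $\Q$-factorial if and only if the stabilizer of every cusp has finite image in the abelianization of $\Gamma$. If moreover $L$ is self-dual, the following holds.
\begin{enumerate}
\item For odd $D$ and $\Gamma=\Gamma(N)$ with $N\geq3$, the surface $X^*$ is $\Q$-factorial if and only if $D\nmid N$.
\item For every $D$, the Baily--Borel compactification for the full Picard modular group $\Ug(L)$ is $\Q$-factorial.
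\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:introMD} follows Drinfeld's idea \cite{Dr} of separating the boundary from the interior by a Hecke operator. On Picard modular surfaces, such a separation is not possible for the whole second cohomology \cite{Ha,BC}. We show that it is always possible for divisor classes, in every dimension, by means of the congruence relation at a split prime. A Manin--Drinfeld theorem for special zero-cycles on the same boundary components is due to Ma \cite{Ma}. These works are compared with ours in section~\ref{subsec:related}.

\emph{The text is divided into four sections.} Section~\ref{sec:setup} fixes coordinates at a cusp and defines the odd part of a line bundle on the boundary. In section~\ref{sec:local} we express the local class groups through $\Pic(A_I)$ and find the Chern classes of Heegner divisors. Section~\ref{sec:hecke} compares the Hecke eigenvalues on the boundary with those on divisor classes, and ends with the main result. In section~\ref{sec:appl} we compute $B_I$ and deduce Theorems~\ref{thm:introCl} and~\ref{thm:introQ}.

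\section{Ball quotients and their cusps}\label{sec:setup}

\subsection{Lattices and congruence subgroups}

Write $\Ok$ for the integers of $\kk$, $\delta=i\sqrt{|D|}$, and $\varepsilon$ for the odd quadratic character of conductor $|D|$. Dirichlet characters will also be viewed as characters of $\widehat\Z^\times$. The form $\hlf{\cdot}{\cdot}$ on $V$ is linear in its first argument. A lattice is an $\Ok$-lattice of full rank. We call $L$ \emph{self-dual} if $L=\{x\in V;\ \hlf{x}{L}\subset\Ok\}$.

Let $G=\GU(V)$ be the group of unitary similitudes over $\Q$, with similitude character $\nu$. The group $G(\R)$ acts on the ball $\DD$ of negative lines in $V_\C=V\otimes_\kk\C$. We denote by $\Gamma(N)$ the kernel of the action of $\Ug(L)$ on $L/NL$, and by $K(N)\subset G(\Af)$ the corresponding compact open subgroup, so that $\Gamma(N)=G(\Q)\cap K(N)$. A congruence subgroup is a subgroup of $\Ug(L)$ containing some $\Gamma(N)$. Unless otherwise stated, $\Gamma$ is a neat congruence subgroup and $X=\Gamma\backslash\DD$.

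\subsection{Coordinates at a cusp}\label{subsec:coord}

The cusps of $X$ are the $\Gamma$-orbits of isotropic lines in $V$. Given such a line $I=\kk\ell$, choose an isotropic vector $\ell'$ with $\hlf{\ell'}{\ell}=1$, and let $W$ be the orthogonal complement of $\kk\ell+\kk\ell'$. It is positive definite of dimension $n$. The points of $\DD$ are represented by the vectors
\[
z(\tau,\sigma)=\ell'+\sigma+\delta\tau\ell,\qquad \sigma\in W_\C,\quad 2|\delta|\operatorname{Im}\tau>\hlf{\sigma}{\sigma}.
\]
Let $P\subset G$ be the stabilizer of $I$. Its unipotent radical $\Heis$ has the rational points
\[
[h,t]:\ v\longmapsto v+\hlf{v}{\ell}t-\hlf{v}{t}\ell+\bigl(\delta h-\tfrac12\hlf{t}{t}\bigr)\hlf{v}{\ell}\ell\qquad(h\in\Q,\ t\in W),
\]
and $[h,t]$ translates $\sigma$ by $t$. The elements of $P$ which also preserve $\kk\ell'$ form a Levi subgroup $M$. If $m\in M(\Q)$ and $m\ell=a\ell$, then $m$ acts on the second coordinate by
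\begin{equation}\label{eq:levi}
\sigma\longmapsto \bar a\,\nu(m)^{-1}m\sigma .
\end{equation}
This multiplies $\hlf{\sigma}{\sigma}$ by $\kappa(m)=a\bar a/\nu(m)$, and $\kappa$ is an algebraic character of $M$. Finally, for $u\in\mathbb G_m$, let $d(u)$ be the central element of $M$ which acts on $\ell$, $W$, $\ell'$ by $u$, $1$, $u^{-1}$. It multiplies $\sigma$ by $u$.

\subsection{The boundary}

We recall the shape of the toroidal compactification from \cite{AMRT}. As $\Gamma$ is neat, the stabilizer $\Gamma_I$ of $I$ lies in $\Heis(\Q)$. The quotient $A_I=\Gamma_I\backslash W_\C$ is an abelian variety. The smooth projective variety $\Xb$ is the disjoint union of $X$ and the divisors $A_I$. A neighborhood of $A_I$ is isomorphic to a neighborhood of the zero section in the normal bundle $\cN_I$. The Chern class of $\cN_I$ is a negative multiple of the hermitian form on $W_\C$, so $\cN_I^{-1}$ is ample. Contracting all $A_I$ gives the normal projective variety $X^*$.

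Since the $A_I$ are disjoint and have negative normal bundles, their classes in $H^2(\Xb,\Q)$ are linearly independent. By the Gysin sequence they span the kernel of $H^2(\Xb,\Q)\to H^2(X,\Q)$, and
\begin{equation}\label{eq:H1}
H^1(\Xb,\Q)=H^1(X,\Q)=\Hom(\Gamma,\Q).
\end{equation}

We call a point of $A_I$ \emph{special} if it is the image of a point of $W$, cf.\ \cite{Ma}. A different choice of $\ell$ and $\ell'$ changes $\sigma$ by an affine map defined over $\kk$, so this notion is intrinsic. Any two special points differ by a torsion point. We always take a special point as the origin.

\begin{definition}
The odd part of a line bundle $\cM$ on $A_I$ is
\[
\odd(\cM)=\tfrac12\bigl[\cM\otimes(-1)^*\cM^{-1}\bigr]\in\Pic^0(A_I)\otimes\Q .
\]
\end{definition}

Translation by a torsion point changes a line bundle by a torsion class. Hence $\odd(\cM)$ does not depend on the origin. The map $\odd$ is a homomorphism and extends the natural map on $\Pic^0(A_I)$. It vanishes on $\cM$ exactly if a positive power of $\cM$ is symmetric.

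Suppose that $\gamma\in G(\Q)$ and $\gamma\Gamma'\gamma^{-1}\subset\Gamma$. The induced covering extends to a finite morphism of the toroidal compactifications. On each boundary component it is an isogeny followed by a translation, and it preserves special points. Therefore $\odd$ commutes with pull-back under all such morphisms.

\begin{lemma}\label{lem:normal}
We have $\odd(\cN_I)=0$.
\end{lemma}

\begin{proof}
Let $\iota\in\Ug(V)(\Q)$ fix $\ell$ and $\ell'$ and act by $-1$ on $W$. It normalizes $\Gamma'=\Gamma\cap\iota\Gamma\iota$. On the compactification for $\Gamma'$, it preserves the boundary component $A'_I$ and acts there by $-1$. So the normal bundle of $A_I'$ is symmetric. The pull-back of $\cN_I$ is a power of this bundle, and an isogeny induces an isomorphism on $\Pic^0\otimes\,\Q$.
\end{proof}

\section{The local class group}\label{sec:local}

\subsection{Restriction to the exceptional divisor}

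\begin{lemma}\label{lem:class}
Let $\Pi_I$ be the image of $\Pic(\Xb)$ in $\Pic(A_I)$. Restriction to $A_I$ induces isomorphisms
\[
\Cl(R_I)\simeq \Pi_I/\langle\cN_I\rangle,\qquad \Cl(\widehat R_I)\simeq\Pic(A_I)/\langle\cN_I\rangle .
\]
\end{lemma}

\begin{proof}
Let $R$ be $R_I$ or $\widehat R_I$, and put $Y=\Xb\times_{X^*}\Spec R$. This scheme is regular, and $Y\setminus A_I$ is the punctured spectrum of $R$. Thus $\Cl(R)$ is the quotient of $\Pic(Y)$ by $\mathcal O(A_I)$.

We claim that $\Pic(Y)\to\Pic(A_I)$ is injective. Suppose $\cL$ is trivial on $A_I$. Since $H^1(A_I,\cN_I^{-j})=0$ for $j\geq1$, a trivializing section lifts to all infinitesimal neighborhoods of $A_I$. By the theorem on formal functions, it is then the restriction of a section of $\cL$ over $Y$. The zero locus of that section is proper over $R$ and misses the closed fiber, so it is empty.

For $R=R_I$, every divisor on $Y$ extends to $\Xb$, so the image of $\Pic(Y)$ is $\Pi_I$. For $R=\widehat R_I$, we use that a neighborhood of $A_I$ retracts holomorphically onto $A_I$. Every line bundle on $A_I$ therefore extends to the formal completion, and comes from $Y$ by Grothendieck's existence theorem.
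\end{proof}

The Chern class of $\cN_I$ has infinite order. Hence $\Pic^0(A_I)$ embeds into $\Cl(\widehat R_I)$, and $B_I$ embeds into $\Cl(R_I)$.

\subsection{Chern classes of Heegner divisors}

For $\lambda\in L$ of positive norm, the \emph{Heegner divisor} $\mathbf H(\lambda)$ is the closure in $\Xb$ of the image of $\{z\in\DD;\ z\perp\lambda\}$. Near the cusp $I$, its branches come from the vectors of $\Gamma\lambda$ which are orthogonal to $\ell$. Indeed, for the other vectors $\mu\in\Gamma\lambda$ the number $|\hlf{\mu}{\ell}|$ is bounded below, so that their hyperplanes avoid a fixed horoball.

If $\mu\perp\ell$ has component $\mu_0$ in $W$, its branch has an equation $\hlf{\sigma}{\mu_0}=\text{const}$. It meets $A_I$ in a translate of the abelian subvariety with tangent space $\mu_0^\perp$. The Chern class of this subvariety is a positive multiple of the hermitian form $|\hlf{\sigma}{\mu_0}|^2$, which also appears in Hofmann's calculation with local Borcherds products \cite{Hof}. A global Heegner divisor usually has branches in several directions, so that only sums of these forms occur. A congruence condition allows us to isolate a single direction.

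\begin{proposition}\label{prop:heegner}
If $\Gamma\subset\Gamma(N)$ with $N\geq5$, the restrictions of the Heegner divisors span $\NS(A_I)\otimes\Q$. This space has dimension $n^2$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the projection of $L\cap\ell^\perp$ to $W$. It is a lattice in the euclidean space $(W_\C,\operatorname{Re}\hlf{\cdot}{\cdot})$. Among the vectors defining the facets of its Voronoi cell, choose a real basis $v_1,\dots,v_{2n}$ of $W_\C$. Each $v_i/2$ lies in the cell, so $|\operatorname{Re}\hlf{v_i}{x}|\leq\hlf{x}{x}$ for all $x\in\Lambda$. For $\lambda_0=v_i+v_j$, where $i=j$ is allowed, and for $0\neq x\in\Lambda$, we get
\begin{equation}\label{eq:voronoi}
\hlf{\lambda_0+Nx}{\lambda_0+Nx}-\hlf{\lambda_0}{\lambda_0}\geq N(N-4)\hlf{x}{x}>0 .
\end{equation}
Lift $\lambda_0$ to $\lambda\in L\cap\ell^\perp$. If $\mu\in\Gamma\lambda$ is orthogonal to $\ell$, then $\mu_0$ lies in $\lambda_0+N\Lambda$ and has the same norm as $\lambda_0$. By \eqref{eq:voronoi}, $\mu_0=\lambda_0$. So the Chern class of $\mathbf H(\lambda)$ on $A_I$ is a positive multiple of $|\hlf{\sigma}{\lambda_0}|^2$.

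A hermitian form which vanishes on all vectors $v_i+v_j$ is zero. By duality, the classes just obtained span the real vector space of all hermitian forms on $W_\C$. This space has dimension $n^2$ and contains $\NS(A_I)\otimes\R$.
\end{proof}

\section{Hecke operators and the boundary}\label{sec:hecke}

For a neat compact open subgroup $K\subset G(\Af)$, consider the Shimura variety
\[
S_K=G(\Q)\backslash\,\DD\times G(\Af)/K .
\]
It is a finite union of ball quotients and has a canonical model over $\kk$. Let $\Sb_K$ be its toroidal compactification. As $G(\Q)$ is transitive on isotropic lines, the boundary is
\[
\partial S_K=P(\Q)\backslash\,W_\C\times G(\Af)/K .
\]
The group $G(\Af)$ acts on the tower of these varieties. Set
\[
\cH=\varinjlim_K H^1(\partial S_K,\Q),\qquad
\cI=\operatorname{im}\Bigl(\varinjlim_K H^1(\Sb_K,\Q)\to\cH\Bigr).
\]
Further, let $\NS(S_K)\subset H^2(S_K,\Q)$ be the span of the divisor classes.

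We call a prime $p$ \emph{good} for $K$ if it splits in $\kk$ and $K=K_pK^p$ with $K_p$ hyperspecial. The choice of a prime $\mathfrak p$ above $p$ identifies $\Ug(V)(\Q_p)$ with $\GL_{n+2}(\Q_p)$, and $G(\Q_p)$ is the product of this group with a central factor $\Q_p^\times$. Let $\TT_p$ be the spherical Hecke algebra of $\GL_{n+2}(\Q_p)$ with rational coefficients. A system of eigenvalues $\TT_p\to\C$ is described by $n+2$ Satake parameters. We use the unitary normalization, in which tempered representations have parameters of absolute value one.

\subsection{Satake parameters on the boundary}

By the description of $\partial S_K$, the space $\cH_\C=\cH\otimes\C$ consists of the functions
\[
f:G(\Af)\to\Hom_\Q(W,\C),\qquad f(\gamma g)=\gamma\cdot f(g)\quad(\gamma\in P(\Q)),
\]
which are right invariant under some compact open subgroup. Here $\Heis(\Q)$ acts trivially on the values, and $M(\Q)$ acts by the dual of \eqref{eq:levi}. The value $f(1)$ is the restriction of the class to the component $A_I$. Since $\Heis(\Q)$ is dense in $\Heis(\Af)$, each $f$ is left invariant under $\Heis(\Af)$.

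Left translation by $d(u)$, for $u\in\Af^\times$, preserves $\cH_\C$ and commutes with $G(\Af)$. A rational $u$ acts by the scalar $u^{-1}$. The group $\widehat\Z^\times$ acts on each $\cH_\C^K$ through a finite quotient. Thus
\[
\cH_\C=\bigoplus_\xi\cH_\xi,\qquad \cH_\xi=\bigl\{f;\ f(d(u)g)=\xi(u)f(g)\text{ for }u\in\widehat\Z^\times\bigr\},
\]
where $\xi$ runs over the Dirichlet characters with $\xi(-1)=-1$.

\begin{proposition}\label{prop:boundary}
Let $p$ be good for $K$. The Satake parameters of a system of eigenvalues occurring in $\cH_\xi^K$ can be listed as $\alpha,\beta_1,\dots,\beta_n,\alpha'$, where
\begin{enumerate}
\item $|\alpha|=p^{n/2}$, $|\alpha'|=p^{-n/2}$ and $\alpha/\alpha'=p^n\xi(p)^{-1}$;
\item $p^{-(n-1)/2}\leq|\beta_i|\leq p^{(n-1)/2}$ for all $i$;
\item no $\beta_i$ is the product of $p^{\pm(n-1)/2}$ and a root of unity.
\end{enumerate}
\end{proposition}

\begin{proof}
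Let $\cF$ be the space of functions $M(\Af)\to\Hom_\Q(W,\C)$ which are left equivariant under $M(\Q)$ and right invariant under a compact open subgroup. Then $\cH_\C$ is the unnormalized parabolic induction of $\cF$.

An element $\gamma\in M(\Q)$ multiplies lengths in $\Hom_\Q(W,\C)$ by $\kappa(\gamma)^{-1/2}=|\kappa(\gamma)|_f^{1/2}$, where $|\cdot|_f$ is the absolute value of $\Af$. Hence $\|f\|\,|\kappa|_f^{-1/2}$ is a function on the compact quotient $M(\Q)\backslash M(\Af)$. Integration over this quotient makes $\cF_0=\cF\otimes|\kappa|_f^{-1/2}$ a unitary admissible representation. In particular, it is a direct sum of irreducible ones.

In $\GL_{n+2}(\Q_p)$, the Levi subgroup consists of triples $(x,y,x')\in\GL_1\times\GL_n\times\GL_1$. Here $\kappa=x/x'$, and the modulus character of the parabolic subgroup is $|\kappa|^{n+1}$. In terms of normalized induction, the inducing representation is therefore $\cF_0\otimes|\kappa|^{-n/2}$. So the parameters in question are
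\[
\alpha=\chi(p)\,p^{n/2},\qquad \beta_1,\dots,\beta_n,\qquad \alpha'=\chi'(p)\,p^{-n/2},
\]
where $\chi\otimes\pi\otimes\chi'$ is an unramified unitary representation occurring in $\cF_0$, and the $\beta_i$ are the parameters of $\pi$. The element $(p,1,p^{-1})$ is $d(p_p)$, where $p_p$ is the idele with entry $p$ at the place $p$ and $1$ elsewhere. On the part of $\cF_0$ belonging to $\xi$, it acts by $\xi(p)^{-1}$. This proves (1).

Next, $\beta_1\cdots\beta_n$ is not a root of unity. Otherwise, some non-zero $f\in\cF$ would transform under the center of $\Ug(W)(\Q_p)=\GL_n(\Q_p)$ by a character of finite order. Let $\varpi\in\Ok$ generate a positive power of $\mathfrak p$. Let $\gamma\in M(\Q)$ be the central element which fixes $\ell$ and $\ell'$ and acts on $W$ by $\varpi/\bar\varpi$. Away from $p$ it lies in a compact subgroup, so $f$ is right invariant under some power $\gamma^j$, $j\geq1$. Then
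\[
f(m)=f(m\gamma^j)=f(\gamma^jm)=\gamma^j\cdot f(m)\qquad\text{for all $m\in M(\Af)$}.
\]
But the eigenvalues of $\gamma^j$ on $\Hom_\Q(W,\C)$ are $(\varpi/\bar\varpi)^{\pm j}\neq1$. Thus $f=0$, a contradiction.

Now we use Tadi\'c's classification \cite{Ta}. The parameters of an unramified unitary representation of $\GL_n(\Q_p)$ form a union of strings
\[
c\,p^{(j-1)/2},\ c\,p^{(j-3)/2},\ \dots,\ c\,p^{-(j-1)/2}\qquad\text{with}\quad p^{-1/2}<|c|<p^{1/2},
\]
and the strings with $|c|\neq1$ occur in pairs of equal length. This gives (2). It also shows that an extreme value in (2) is attained only if the $\beta_i$ form a single string with $|c|=1$. If (3) failed, this $c$ would be a root of unity, and so would be $\beta_1\cdots\beta_n=c^n$.
\end{proof}

\subsection{Satake parameters of divisor classes}

We need the congruence relation for $S_K$. For groups of PEL type which are split at $p$, it was proved by Wedhorn \cite{We}. It passes to the cohomology of the generic fiber by means of the integral toroidal compactification \cite{Lan}; see also \cite{Wu} for the cohomological statement. In our case it reads as follows.

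\begin{theorem}[Congruence relation]\label{thm:congr}
Let $p$ be a sufficiently large good prime, let $l\neq p$, and identify $\overline\Q_l$ with $\C$. The geometric Frobenius at $\mathfrak p$, acting on $H^*_c(S_K\otimes\overline\kk,\overline\Q_l)$, is annihilated by the Hecke polynomial. For a system of Hecke eigenvalues with Satake parameters $\alpha_1,\dots,\alpha_{n+2}$, the roots of this polynomial are
\[
c\,p^{(n+1)/2}\alpha_i^{\pm1}\qquad(1\leq i\leq n+2).
\]
Here $c$ is the eigenvalue of a central element of $G(\Q_p)$, and the common sign depends on the normalizations.
\end{theorem}

The sign will play no role. The center of $G(\Af)$ acts on $S_K$ through a finite group, so $c$ is a root of unity. By Poincar\'e duality, the Frobenius eigenvalues on $H^*(S_K\otimes\overline\kk,\overline\Q_l)$ have the same form.

\begin{proposition}\label{prop:disjoint}
Let $p$ be a sufficiently large good prime. No system of eigenvalues of $\TT_p$ occurs both in $\NS(S_K)\otimes\C$ and in $\cH_\C^K$.
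\end{proposition}

\begin{proof}
The space $\NS(S_K)$ is stable under Hecke correspondences. It is spanned by finitely many divisors defined over a number field. So its span in $l$-adic cohomology is Galois stable, and every Frobenius eigenvalue on it is $p$ times a root of unity.

Frobenius commutes with the spherical Hecke algebra of $G(\Q_p)$. A system of eigenvalues occurring in $\NS(S_K)\otimes\C$ is therefore realized on a common eigenvector. By Theorem~\ref{thm:congr}, one of its Satake parameters is $p^{\pm(n-1)/2}$ times a root of unity. According to Proposition~\ref{prop:boundary}, no system in $\cH_\C^K$ has such a parameter.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a neat congruence subgroup and $\cL$ a line bundle on $\Xb$. There is an element $\cM\in\Pic^0(\Xb)\otimes\Q$ with
\[
\odd(\cL|_{A_I})=\cM|_{A_I}\qquad\text{for every cusp $I$}.
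\]
\end{theorem}

\begin{proof}
For a smooth projective variety $Y$, Hodge theory gives an isomorphism
\[
\Pic^0(Y)\otimes\Q\simeq H^1(Y,\Q)\otimes_\Q(\R/\Q),
\]
compatible with pull-back. So the odd parts along all boundary components define a map
\[
\varinjlim_K\Pic(\Sb_K)\otimes\Q\longrightarrow\cH\otimes_\Q(\R/\Q).
\]
It is $G(\Af)$-equivariant, because $\odd$ commutes with the transition maps and with translation by $G(\Af)$. It maps the limit of the groups $\Pic^0(\Sb_K)\otimes\Q$ onto $\cI\otimes_\Q(\R/\Q)$. By Lemma~\ref{lem:normal}, it kills the boundary divisors. The quotient of $\Pic(\Sb_K)\otimes\Q$ by $\Pic^0(\Sb_K)\otimes\Q$ and the boundary divisors is $\NS(S_K)$. For each $K$ we thus obtain a $\TT_p$-linear map
\begin{equation}\label{eq:phi}
\NS(S_K)\longrightarrow(\cH^K/\cI^K)\otimes_\Q(\R/\Q).
\end{equation}
If it were non-zero, composing with a suitable linear form $\R/\Q\to\Q$ would give a non-zero $\TT_p$-linear map $\NS(S_K)\to\cH^K/\cI^K$ of finite-dimensional spaces. These would then share a system of eigenvalues, contrary to Proposition~\ref{prop:disjoint}. So \eqref{eq:phi} vanishes. As $\cI^K$ is the image of $H^1(\Sb_K,\Q)$, this is the assertion for $S_K$.

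Taking $K=K(N)$ and the identity component, we get the theorem for $\Gamma(N)$, $N\geq3$. In general, choose $N$ with $\Gamma(N)\subset\Gamma$, and apply this case to the pull-back of $\cL$. The pull-back is invariant under $\Gamma/\Gamma(N)$, so we may replace $\cM$ by its average over this finite group. The average comes from $\Pic^0(\Xb)\otimes\Q$, since $\Xb$ is the quotient by the group. It has the required restrictions, as these can be tested after an isogeny.
\end{proof}

Theorem~\ref{thm:introMD} follows by clearing denominators. For its second statement, note that a symmetric bundle in $\Pic^0(A_I)$ has order at most two.

\begin{corollary}\label{cor:class}
The group $\Cl(R_I)/B_I$ is finitely generated, and the Chern class map
\[
\Cl(R_I)/B_I\longrightarrow\NS(A_I)/\Z\,c_1(\cN_I)
\]
has finite kernel. If $n=1$, the group $\Cl(R_I)/B_I$ is finite. If $\Gamma\subset\Gamma(N)$ with $N\geq5$, it has rank $n^2-1$, and the Heegner divisors generate a subgroup of finite index.
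\end{corollary}

\begin{proof}
We use Lemma~\ref{lem:class}. The group $\Pi_I/B_I$ is a quotient of $\NS(\Xb)$, hence finitely generated. An element of $\Pi_I\cap\Pic^0(A_I)$ coincides with its odd part up to torsion, so by Theorem~\ref{thm:main} it has a multiple in $B_I$. Thus $(\Pi_I\cap\Pic^0(A_I))/B_I$ is finite, and this is the kernel in question. For $n=1$ the target is finite. The last statement follows from Proposition~\ref{prop:heegner}.
\end{proof}

\begin{rmk}
Let $n=1$ and $B_I=0$. Then there is an integer $m\geq1$ with the following property. For every curve $C$ on $\Xb$ not containing $A_I$, the sum of the points of $C\cdot A_I$ on the elliptic curve $A_I$ is killed by $m$. Indeed, this sum defines a homomorphism on the finitely generated group $\Pi_I$, and its values are torsion by Theorem~\ref{thm:main}.
\end{rmk}

\section{Application to principal congruence subgroups}\label{sec:appl}

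It remains to find $B_I$, or equivalently the image of $H^1(\Xb,\Q)$ in $H^1(A_I,\Q)$.

\subsection{Levels not divisible by the discriminant}

\begin{lemma}\label{lem:eps}
The space $\cI\otimes\C$ is contained in $\cH_\varepsilon$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the invariant K\"ahler form on $\DD$. For a holomorphic one-form $\omega$ on $\Sb_K$, the integral of $i\,\omega\wedge\bar\omega\wedge\Omega^n$ over $S_K$ converges, since $\Omega$ has Poincar\'e growth. Divided by the volume of $S_K$, it defines an invariant norm on the limit over $K$. Together with complex conjugation, this shows that $\varinjlim H^1(\Sb_K,\C)$ is unitary. So the Satake parameters of any system occurring in it are stable, as a multiset, under $x\mapsto\bar x^{-1}$.

Suppose that $\cI^K\otimes\C$ has non-zero projection to $\cH_\xi$. For every good $p$, the image contains an eigenvector of $\TT_p$ whose parameters have this symmetry. By Proposition~\ref{prop:boundary}, $\alpha$ and $\alpha'$ are the unique parameters of largest and smallest absolute value. Therefore $\alpha'=\bar\alpha^{-1}$, and $p^n\xi(p)^{-1}=|\alpha|^2$ is positive. This means that $\xi(p)=1$ for almost all primes which split in $\kk$. By Dirichlet's theorem, $\xi$ is trivial or equal to $\varepsilon$. Since $\xi$ is odd, $\xi=\varepsilon$.
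\end{proof}

\begin{proposition}\label{prop:vanish}
Let $L$ be self-dual and $\Gamma=\Gamma(N)$, with $N\geq3$ and $D\nmid2N$. Then $B_I=0$ for every cusp.
\end{proposition}

\begin{proof}
As the conductor of $\varepsilon$ does not divide $2N$, there is a $u\in\prod_{p\mid D}\Z_p^\times$ with $u\equiv1\bmod 2N$ and $\varepsilon(u)=-1$. For $p\mid D$, let $\ell_p$ generate the intersection of $L_p$ with $I\otimes\Q_p$. By self-duality there is a $y\in L_p$ with $\hlf{y}{\ell_p}=1$. The vector $\ell'_p=y-\frac12\hlf{y}{y}\ell_p$ is isotropic and lies in $\frac12L_p$. Hence the unitary map
\[
v\longmapsto v+(u_p-1)\hlf{v}{\ell'_p}\ell_p+(u_p^{-1}-1)\hlf{v}{\ell_p}\ell'_p
\]
is congruent to the identity on $L_p$ modulo $N$. These maps, with the identity at all other primes, form an element $g\in K(N)\cap\Heis(\Af)\,d(u)$. For $f\in\cI^{K(N)}\otimes\C$, Lemma~\ref{lem:eps} now gives
\[
f(1)=f(g)=f(d(u))=-f(1).
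\]
So every class in $H^1(\Xb,\C)$ vanishes on $A_I$.
\end{proof}

\subsection{One-forms from theta functions}

In the opposite case, we use Shimura's construction of holomorphic one-forms on the ball as derivatives of theta functions \cite{Sh}. We have to keep track of their level and their boundary values. First we note that no growth condition is needed.

\begin{lemma}\label{lem:extend}
Every holomorphic one-form on $X$ extends holomorphically to $\Xb$.
\end{lemma}

\begin{proof}
Write $\omega=f_0\,d\tau+\sum f_j\,d\sigma_j$, and expand the coefficients in Fourier series with respect to $\tau$. The function $f_0$ is $\Gamma_I$-invariant. Its coefficients of negative index are sections of positive powers of $\cN_I$, so they vanish. The coefficients of negative index of the $f_j$ are then such sections as well. Thus $\omega$ has at most logarithmic poles. Its residues are constants, and they give a linear relation between the classes of the $A_I$ in $H^2(\Xb,\C)$. Hence they are zero.
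\end{proof}

\begin{proposition}\label{prop:theta}
Let $D$ be odd, $L$ self-dual and $\Gamma=\Gamma(N)$ with $D\mid N$. Then $B_I=\Pic^0(A_I)$ for every cusp.
\end{proposition}

\begin{proof}
We may assume $N=|D|$. We must find $\Gamma$-invariant holomorphic one-forms whose restrictions to $A_I$ span $W_\C^*$. Note that $\Gamma\subset\SU(V)(\Q)$, since $N\geq3$.

\emph{Step 1: Splitting the lattice.} Write $L\cap I=\mathfrak a\ell$. Then $\hlf{L}{\ell}=\bar{\mathfrak a}^{-1}=:\mathfrak b$, and there is a $y\in V$ with $\hlf{y}{\ell}=1$ and $\mathfrak by\subset L$. The number $\hlf{y}{y}$ is an integral multiple of the norm of $\mathfrak a$. As $D$ is odd, $\Tr\Ok=\Z$, so $\hlf{y}{y}=\Tr c$ for some $c\in\mathfrak a\bar{\mathfrak a}$. We take $\ell'=y-c\ell$. The sublattice $L_0=\mathfrak a\ell\oplus\mathfrak b\ell'$ is self-dual, and therefore $L=L_0\oplus\Lambda$ with a self-dual lattice $\Lambda\subset W$.

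\emph{Step 2: The one-forms.} The alternating form $\psi(x,y)=\Tr(\hlf{x}{y}/\delta)$ is unimodular on $L$. For $z\in\DD$, let $J_z$ be the complex structure on $V\otimes_\Q\R$ which is $i$ on $z^\perp$ and $-i$ on $z$. This defines an equivariant holomorphic map from $\DD$ to the Siegel space of $(V,\psi)$, which has genus $n+2$. Let $\cT\subset V_\C$ be the tautological line bundle on $\DD$ and $\cQ=V_\C/\cT$. For the pull-back $\cE$ of the Hodge bundle, we have $\SU(V)$-equivariant isomorphisms
\[
\cE\simeq\cQ^*\oplus\cT,\qquad\det\cE\simeq\cT^2,\qquad\Omega^1_\DD\simeq\cQ^*\otimes\cT .
\]

Fix a symplectic basis of $L$ made up of a symplectic basis of $\Lambda$ and of dual bases of $\mathfrak a\ell$ and $\mathfrak b\ell'$, with $\mathfrak a\ell$ in the Lagrangian at infinity. Let $\cS$ be the space of Schwartz functions on $\Af^{n+2}$. With $e(x)=e^{2\pi ix}$, put
\[
\theta_\varphi(Z,w)=\sum_{y\in\Q^{n+2}}\varphi(y)\,e\bigl(\tfrac12y^tZy+y^tw\bigr)\qquad(\varphi\in\cS).
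\]
The gradient of $\theta_\varphi$ at $w=0$ is a modular form of type $\cE\otimes(\det\cE)^{1/2}$. We take $\cT$ as the square root on $\DD$ and project to $\cQ^*\otimes\cT$. The result is a holomorphic one-form $\omega_\varphi$ on $\DD$.

The space $\cS$ carries the Schr\"odinger representation, with operators $\rho(x)$, $x\in V$, satisfying $\rho(x)\rho(y)=e(\pm\frac12\psi(x,y))\rho(x+y)$. The metaplectic cover splits over the adelic points of $\SU(V)$, compatibly with rational points \cite{GR,Ku}. At the real place the splitting is the one given by $\cT$, because $\SU(V)(\R)$ has no non-trivial characters. Consequently $\SU(V)(\Af)$ acts smoothly on $\cS$, we have $\gamma\rho(x)\gamma^{-1}=\rho(\gamma x)$, and $\varphi\mapsto\omega_\varphi$ is equivariant for $\SU(V)(\Q)$.

\emph{Step 3: Choice of the characteristics.} For odd $D$ and $a\in\Ok$, we have $\Tr(a)\equiv\Tr(a/\delta)\bmod2$. So $\lambda\mapsto(-1)^{\hlf{\lambda}{\lambda}}$ is a semicharacter of $(L,\psi)$. Up to scalars, there is a unique $\varphi_0\neq0$ with
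\[
\rho(\lambda)\varphi_0=(-1)^{\hlf{\lambda}{\lambda}}\varphi_0\qquad(\lambda\in L).
\]
The function $\theta_{\varphi_0}$ is a Riemann theta function with half-integral characteristic. The semicharacter is invariant under $\Gamma$. By the classical transformation formula, $\Gamma$ therefore multiplies $\varphi_0$ by eighth roots of unity.

For $x\in\delta^{-1}\Lambda$, set $\varphi_x=\rho(x)\varphi_0$ and $\omega_x=\omega_{\varphi_x}$. If $\gamma\in\Gamma$, then $\lambda=\gamma x-x$ lies in $\delta L$, and $\psi(x,\lambda)\in\Z$. It follows that $\rho(\gamma x)\varphi_0=\pm\varphi_x$. Thus $\Gamma$ acts on $\varphi_x$ by a character $\eta_x$ of order dividing eight. Since $\cS$ is smooth, $\eta_x$ extends continuously to the closure of $\Gamma$ in $\SU(V)(\Af)$. By Lemma~\ref{lem:extend}, $\omega_x$ extends to the toroidal compactification for the congruence subgroup $\ker\eta_x$.

\emph{Step 4: Boundary values.} On the half-plane $\sigma=0$, the period matrix is block diagonal, with a constant block for $\Lambda$ and a block $\tau Y$ for $L_0$, where $Y$ is a positive definite rational matrix. The semicharacter is trivial on $\mathfrak a\ell$ and on $\mathfrak b\ell'$. Hence
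\[
\theta_{\varphi_x}=\vartheta_x(w')\sum_{y\in\Z^2}e\bigl(\tfrac12\tau\,y^tYy+y^tw''\bigr),
\]
with a theta function $\vartheta_x$ of $w'\in W_\C$. The trivialization of $\cT$ by $z(\tau,0)$ and the one coming from the Siegel coordinates are both holomorphic and invariant under real translations of $\tau$. So they differ by a non-zero constant. Up to this constant, the $d\sigma$-part of $\omega_x$ at $(\tau,0)$ is
\[
d\vartheta_x(0)\cdot\sum_{y\in\Z^2}e\bigl(\tfrac12\tau\,y^tYy\bigr).
\]
The sum tends to $1$ as $\tau\to i\infty$. Thus the restriction of $\omega_x$ to the boundary component over $I$ is a non-zero multiple of the constant form $d\vartheta_x(0)$.

The operators $\rho(x)$ with $x\in\delta^{-1}\Lambda$ commute with $\rho(\delta\Lambda)$. So all $\vartheta_x$ are sections of one line bundle on $W_\C/\delta\Lambda$. Its class is $|D|$ times a principal polarization, and its space of sections has dimension $|D|^n$. As $x$ runs over the $|D|^n$ classes of $\delta^{-1}\Lambda/\Lambda$, the $\varphi_x$ are eigenvectors for $\rho(\Lambda)$ with distinct eigenvalues. Hence the $\vartheta_x$ form a basis. Since $|D|\geq3$, the bundle is very ample by Lefschetz's theorem. Therefore the differentials $d\vartheta_x(0)$ span $W_\C^*$.

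\emph{Step 5: The level.} It remains to show that $\eta_x=1$ whenever $d\vartheta_x(0)\neq0$. The group $\Gamma_I$ acts on the boundary component by translations, which fix $d\vartheta_x(0)$. So $\eta_x$ is trivial on $\Gamma_I$ and on its closure. By strong approximation, the closure of $\Gamma$ is a product $\prod_pC_p$, and the closure of $\Gamma_I$ is its intersection with $\Heis(\Af)$.

For $p\mid D$, the group $C_p$ is pro-$p$ with $p$ odd, so $\eta_x$ is trivial on it. For $p\nmid D$, the group $C_p=\SU(L_p)$ is hyperspecial in a simply connected quasi-split group. It is generated by its root subgroups (see \cite{Abe} for the non-split case). Each root subgroup is conjugate in $C_p$ to a subgroup of $C_p\cap\Heis(\Q_p)$. So $\eta_x$ is trivial on $C_p$, too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introCl}]
If $D\nmid N$, then $D\nmid2N$, as $D$ is odd. So $B_I=0$ by Proposition~\ref{prop:vanish}, and (1) follows from Corollary~\ref{cor:class}. If $D\mid N$, then $\Pi_I$ contains $\Pic^0(A_I)$ by Proposition~\ref{prop:theta}. By Proposition~\ref{prop:heegner}, its image in $\NS(A_I)$ has finite index. Lemma~\ref{lem:class} now gives (2).
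\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introQ}]
Since $X$ is smooth, $X^*$ is $\Q$-factorial if and only if all $\Cl(R_I)$ are torsion groups. By Corollary~\ref{cor:class}, this is equivalent to $B_I=0$ for all $I$. The center of $\Gamma_I$ has finite image in the abelianization of $\Gamma_I$, so $H^1(A_I,\Q)=\Hom(\Gamma_I,\Q)$. In view of \eqref{eq:H1}, $B_I$ vanishes exactly if every homomorphism $\Gamma\to\Q$ vanishes on $\Gamma_I$. This proves the criterion.

Statement (1) follows from Propositions~\ref{prop:vanish} and~\ref{prop:theta}. For (2), take a prime $N>|D|$. Then $D\nmid2N$, so the compactification for $\Gamma(N)$ is $\Q$-factorial. This property passes to the quotient by the finite group $\Ug(L)/\Gamma(N)$.
\end{proof}

\subsection{Relationship to Eisenstein cohomology and to earlier work on Heegner divisors}\label{subsec:related}

In \cite{BrFr} and \cite{Hof}, a combination of local Heegner divisors is shown to be torsion by means of a condition on its Chern class, the automorphy factor being known explicitly from a product expansion. Theorem~\ref{thm:main} shows that Chern classes also suffice for arbitrary algebraic divisors, up to algebraic equivalence, although no such expansion is available. The complementary question of which global classes are Cartier is treated for orthogonal groups by Li and Ye \cite{LY}.

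The analogue of Theorem~\ref{thm:introMD} for Hilbert modular surfaces is false. There, automorphic line bundles of non-parallel weight restrict to classes of infinite order on the cusp resolutions, given by units of the real quadratic field; see \cite{DS} and the work of Harder and Caspar discussed there.

For $n=1$, the image of the cohomology in the boundary was described by Harder \cite{Ha} in terms of Eisenstein series. In degree one it is spanned by residues, whose existence depends on the non-vanishing of central values of Hecke $L$-functions. For the irregularity of these surfaces at specific levels, see also \cite{DR}. When the sign of the functional equation is $-1$, the eigenvalues of the boundary reappear in the interior cohomology of degree two. Bajpai and Cavicchi \cite{BC} study the resulting extensions of Hodge structures, which are expected not to split. Proposition~\ref{prop:disjoint} says that divisor classes are never involved in this phenomenon. For surfaces, that proposition can also be read off from Rogawski's classification \cite{Ro}. The argument given here needs no classification of the automorphic spectrum.

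\begin{rmk}
We have not computed the finite groups in Corollary~\ref{cor:class}, and we have not determined $B_I$ for even $D$ dividing $2N$. The proof of Theorem~\ref{thm:main} depends on Hecke operators, and we do not know whether the theorem holds for non-congruence subgroups.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Abe}
E.~Abe.
Coverings of twisted Chevalley groups over commutative rings.
\emph{Sci. Rep. Tokyo Kyoiku Daigaku Sect. A}, 13:194--218, 1977.

\bibitem{AMRT}
A.~Ash, D.~Mumford, M.~Rapoport, and Y.-S. Tai.
\emph{Smooth compactifications of locally symmetric varieties}.
Cambridge University Press, second edition, 2010.

\bibitem{BC}
J.~Bajpai and M.~Cavicchi.
Bloch--Beilinson conjectures for Hecke characters and Eisenstein cohomology of Picard surfaces.
arXiv:2203.16435.

\bibitem{BMM}
N.~Bergeron, J.~Millson, and C.~Moeglin.
The Hodge conjecture and arithmetic quotients of complex balls.
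\emph{Acta Math.}, 216:1--125, 2016.

\bibitem{BrFr}
J.~H. Bruinier and E.~Freitag.
Local Borcherds products.
\emph{Ann. Inst. Fourier}, 51:1--26, 2001.

\bibitem{DS}
C.~Davidescu and A.~J. Scholl.
Extensions in the cohomology of Hilbert modular varieties.
\emph{M\"unster J. Math.}, 13, 2020.

\bibitem{DR}
M.~Dimitrov and D.~Ramakrishnan.
Arithmetic quotients of the complex ball and a conjecture of Lang.
\emph{Doc. Math.}, 20:1185--1205, 2015.

\bibitem{Dr}
V.~G. Drinfeld.
Two theorems on modular curves.
\emph{Funct. Anal. Appl.}, 7:155--156, 1973.

\bibitem{GR}
S.~Gelbart and J.~Rogawski.
$L$-functions and Fourier--Jacobi coefficients for the unitary group $\Ug(3)$.
\emph{Invent. Math.}, 105:445--472, 1991.

\bibitem{GRS}
S.~Gelbart, J.~Rogawski, and D.~Soudry.
On periods of cusp forms and algebraic cycles for $\Ug(3)$.
\emph{Israel J. Math.}, 83:213--252, 1993.

\bibitem{Ha}
G.~Harder.
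Eisensteinkohomologie f\"ur Gruppen vom Typ $\GU(2,1)$.
\emph{Math. Ann.}, 278:563--592, 1987.

\bibitem{Hof}
E.~Hofmann.
Local Borcherds products for unitary groups.
\emph{Nagoya Math. J.}, 234:139--169, 2019.

\bibitem{Ku}
S.~S. Kudla.
Splitting metaplectic covers of dual reductive pairs.
\emph{Israel J. Math.}, 87:361--401, 1994.

\bibitem{Lan}
K.-W. Lan.
\emph{Arithmetic compactifications of PEL-type Shimura varieties}.
Princeton University Press, 2013.

\bibitem{LY}
Z.~Li and Z.~Ye.
Special cycles and Picard groups of Baily--Borel compactifications.
arXiv:2610.38187.

\bibitem{Ma}
S.~Ma.
Zero-cycles over zero-dimensional cusps.
arXiv:2103.02871.

\bibitem{Ro}
J.~Rogawski.
\emph{Automorphic representations of unitary groups in three variables}.
Annals of Mathematics Studies 123. Princeton University Press, 1990.

\bibitem{Sh}
G.~Shimura.
Automorphic forms and the periods of abelian varieties.
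\emph{J. Math. Soc. Japan}, 31:561--592, 1979.

\bibitem{Ta}
M.~Tadi\'c.
Spherical unitary dual of general linear group over non-Archimedean local field.
\emph{Ann. Inst. Fourier}, 36(2):47--55, 1986.

\bibitem{We}
T.~Wedhorn.
Congruence relations on some Shimura varieties.
\emph{J. Reine Angew. Math.}, 524:43--71, 2000.

\bibitem{Wu}
Z.~Wu.
$S=T$ for Shimura varieties and moduli spaces of $p$-adic shtukas.
arXiv:2110.10350.

\end{thebibliography}

\end{document}
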